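\documentclass[twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{repmain}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{discussion}[equation]{}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\susp}{\Sigma}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dcat}[1]{\mathrm{D}(#1)}
\newcommand{\dqc}[1]{\mathrm{D}_{\mathrm{qc}}(#1)}
\newcommand{\dpc}[1]{\mathrm{D}^{b}_{\mathrm{pc}}(#1)}
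\newcommand{\dfbcat}[1]{\mathrm{D}_b^f(#1)}
\newcommand{\sHom}{\mathbf{R}\mathcal{H}\mathit{om}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Tor}{Tor}

\title[A sharp local to global principle for level]{A sharp local to global principle\\for generation time over schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a commutative noetherian ring, the generation time, or level, of one complex with respect to another is finite once it is finite at every prime, by a theorem of Letz. We prove a quantitative principle over every quasi-compact and quasi-separated scheme. When twists by perfect complexes are allowed, the level is at most $\sum_{k\geq1}(\cd Z_k+1)$, where $Z_k$ is the locus on which the local level is at least $k$ and $\cd$ is cohomological dimension. This bound is attained for every possible sequence of cohomological dimensions. We also show that strong generation is not a local property of noetherian rings of finite Krull dimension, and we prove the converse ghost lemma for all commutative noetherian rings.
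\end{abstract}

\maketitle

\section{Introduction}

This paper is about how much generation time can grow when one passes from the local rings of a scheme to the scheme itself. Let $\cat C$ be a class of objects in a triangulated category. The \emph{level} of an object $E$, written $\level^{\cat C}(E)$, is the least number of layers needed to build $E$ from $\cat C$ by cones, when suspensions, finite sums and summands are free. The notion goes back to \cite{BvdB,Rouquier}, and the name to \cite{ABIM}.

Let $G$ and $E$ be complexes with finitely generated homology over a commutative noetherian ring. Letz proved that $\level^G(E)$ is finite if it is finite at every prime, and that it is the supremum of the local levels \cite[Theorem~3.6 and Corollary~3.4]{Letz}. Dey, Liu and Shaul \cite{DLS} extended her work to compact objects in triangulated categories with an action of a noetherian graded ring; see also \cite{BIK}.

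On a scheme that is not affine one has to allow twists of $G$: on $\mathbb P^1$ the sheaf $\OO(1)$ is locally isomorphic to $\OO$, but is not built from it. Ballard, Iyengar, Lank, Mukhopadhyay and Pollitz \cite[Theorem~1.7]{BILMP} showed that, on a noetherian scheme $X$, finite level at all stalks implies finite level with respect to the class $\Perf(X)\otimes G$. De Deyn, Lank and Manali Rahul \cite[Section~1.3]{DLM} did the same for coherent algebras. Both proofs pass through localizing subcategories and give no bound on the level.

Our main result gives the optimal bound, and it needs no noetherian hypothesis. For a closed subset $Z\subseteq X$, let $\cd(Z)$ be the least integer $c\geq-1$ such that $\coh^i(X,F)=0$ for all $i>c$ and all quasi-coherent sheaves $F$ supported in $Z$.

\begin{repmain}
Let $X$ be a quasi-compact and quasi-separated scheme, and $G$ and $E$ bounded pseudo-coherent complexes on $X$. The sets
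\[
Z_k=\{x\in X\mid \level^{G_x}_{\OO_x}(E_x)\geq k\}
\]
are closed, and
\[
\level_X^{\Perf(X)\otimes G}(E)\leq\sum_{k\geq1}\bigl(\cd(Z_k)+1\bigr)\,.
\]
The sum is finite if and only if $\level^{G_x}_{\OO_x}(E_x)<\infty$ for all $x$. If $L$ is an ample line bundle, then $\Perf(X)$ may be replaced by $\{L^{-i}\mid i\geq0\}$.
\end{repmain}

When $X$ is affine, take $L=\OO_X$. Each nonempty $Z_k$ then contributes $1$, and one obtains both results of Letz over an arbitrary commutative ring. In general the sum is at most $\cd(X)+1$ times the largest local level, and it is often much smaller. For instance, on an irreducible curve it is at most the generic level plus the largest local level. We deduce the theorem from Theorem~\ref{general}, which also applies to any essentially small triangulated category with an action of $\Perf(X)$.

The bound is sharp in two senses. For any integers $c_1\geq\dots\geq c_n\geq0$, equality holds in an example with $Z_k\cong\mathbb P^{c_k}$ for $k\leq n$ and $Z_{n+1}=\emptyset$; see Theorem~\ref{sharpFlag}. And for \emph{every} nonempty quasi-compact scheme $X$ with affine diagonal, the factor $\cd(X)+1$ is attained on $\mathbb A^1_X$; see Theorem~\ref{sharpBase}.

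We also settle two questions over noetherian rings. One might hope for a uniform local to global principle: in finite Krull dimension, an object that is locally a strong generator should be a strong generator. Theorem~\ref{strong} shows that this is false. Theorem~\ref{ghost} shows that level is detected by ghost maps to complexes with finite length homology. This proves the converse ghost lemma for all commutative noetherian rings. Letz \cite[2.13]{Letz} proved it for rings with a dualizing complex, and the general case is left open in \cite{LiuPollitz,AwadallaMarley}.

The main theorem is proved by constructing a tower of cones whose composite vanishes. Such towers come from the ghost lemma \cite{Kelly,Christensen}. Olander \cite{Olander} combined them with cohomological vanishing on regular schemes, and nilpotence arguments of a similar kind underlie descent for generation in \cite{Mathew,Aoki,DLM}. Our tower consists of perfect complexes, and is tensored with $E$ only afterwards. Its $i$-th step removes an obstruction in $\coh^i$. The point is that this step can ignore any locus of cohomological dimension less than $i$.

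Section~\ref{sec:prelim} contains preliminaries on level and localization. The bound is proved in Section~\ref{sec:main}, and its sharpness in Section~\ref{sec:sharp}. Strong generators and ghosts are treated in Section~\ref{sec:rings}.

\section{Level and localization}\label{sec:prelim}

\subsection*{Level}
Let $\cat C$ be a class of objects in a triangulated category $\cat T$. Write $\add(\cat C)$ for the class of finite direct sums of objects $\susp^iC$ with $C\in\cat C$ and $i\in\mathbb Z$. Set $\thick^0(\cat C)=\{0\}$. For $n\geq1$, let $\thick^n(\cat C)$ consist of the direct summands of objects $Y$ that fit in an exact triangle
\[
Y'\to Y\to Y''\to\susp Y'\quad\text{with } Y'\in\thick^{n-1}(\cat C)\text{ and }Y''\in\add(\cat C)\,.
\]
Then $\level^{\cat C}(E)=\inf\{n\mid E\in\thick^n(\cat C)\}$. A subscript on $\level$ indicates the category, ring or scheme.

\begin{discussion}\label{basic}
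The classes $\thick^n(\cat C)$ are closed under finite sums, summands and suspensions, and exact functors do not increase level. An extension of objects in $\thick^a(\cat C)$ and $\thick^b(\cat C)$ lies in $\thick^{a+b}(\cat C)$; see \cite[Section~2]{ABIM}. So by the octahedral axiom, if $u$ and $v$ have cones in $\thick^a(\cat C)$ and $\thick^b(\cat C)$, then $vu$ has its cone in $\thick^{a+b}(\cat C)$.
\end{discussion}

\begin{discussion}\label{lower}
Suppose $\cat T$ is linear over a commutative ring, and an element $\epsilon$ of this ring satisfies $\epsilon\cdot\id_C=0$ for all $C\in\cat C$. Then $\epsilon^n\Hom(A,Y)=0$ for all $A\in\cat T$ and $Y\in\thick^n(\cat C)$. This follows by induction on $n$ from the long exact sequence.
\end{discussion}

We say that a morphism $u\colon A\to B$ \emph{costs at most $w$} if there is a morphism $\beta\colon B\to B'$ with $\cone(\beta u)\in\thick^w(\cat C)$.

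\begin{lemma}\label{cost}
Let $u\colon A\to B$ and $v\colon B\to C$ be morphisms in $\cat T$.
\begin{enumerate}
\item If $D\xrightarrow{t}A\xrightarrow{u}B\to\susp D$ is exact and $t$ factors through an object of $\thick^w(\cat C)$, then $u$ costs at most $w$.
\item If $u$ costs at most $w$ and $v$ at most $w'$, then $vu$ costs at most $w+w'$.
\item If $u=0$ and $u$ costs at most $w$, then $\level^{\cat C}(A)\leq w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $t$ factor through $b\colon Y\to A$ with $Y\in\thick^w(\cat C)$, and let $u'\colon A\to\cone(b)$ be the induced map. Then $u't=0$, so $u'=\beta u$ for some $\beta$. The cone of $u'$ is $\susp Y$.

(2) Choose $\beta\colon B\to B'$ for $u$ and $\gamma\colon C\to C'$ for $v$ as in the definition. There is an exact triangle $Y\to B\xrightarrow{\gamma v}C'\to\susp Y$ with $Y\in\thick^{w'}(\cat C)$. Complete the composite $Y\to B\to B'$ to an exact triangle $Y\to B'\xrightarrow{v'}C''\to\susp Y$. Comparing the two triangles gives $\beta'\colon C'\to C''$ with $\beta'\gamma v=v'\beta$. So $(\beta'\gamma)(vu)=v'(\beta u)$, and this map has its cone in $\thick^{w+w'}(\cat C)$ by \ref{basic}.

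(3) The cone of the zero map $A\to B'$ is $B'\oplus\susp A$.
\end{proof}

\subsection*{Schemes}
From now on $X$ is a quasi-compact and quasi-separated scheme. We write $\dqc X$ for the derived category of complexes with quasi-coherent cohomology. It contains the category $\dpc X$ of bounded pseudo-coherent complexes, which contains the category $\Perf(X)$ of perfect complexes. For noetherian $X$, the category $\dpc X$ is the bounded derived category of coherent sheaves. Tensor products and pullbacks of complexes are derived, and $\HH^i$ denotes cohomology sheaves. A subscript $x$ denotes the stalk, viewed in $\dcat{\OO_x}$.

\begin{discussion}\label{facts}
We use three standard facts.
\begin{enumerate}
\item The functors $\coh^i(X,-)$ commute with filtered colimits of sheaves, and $\cd(X)<\infty$; see \cite[Tags 01FF and 071L]{Stacks}.
\item Let $F\in\dqc X$, and let $\xi$ be an element of $\HH^0(F)_x=\Hom(\OO_x,F_x)$. There are a perfect complex $Q$ and morphisms $s\colon Q\to\OO_X$ and $g\colon Q\to F$, such that $s_x$ is invertible and $g_x=\xi s_x$. This is Thomason's localization theorem for an affine neighbourhood of $x$; see \cite[Theorem~2.1]{Neeman} and \cite[Theorem~6.8]{Rouquier}.
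\item Let $A,B\in\dqc X$, with $A$ pseudo-coherent and $B$ cohomologically bounded below. Then $F=\sHom(A,B)$ lies in $\dqc X$, and for any flat $\OO_x$-algebra $S$ one has
\[
S\otimes_{\OO_x}\HH^0(F)_x\cong\Hom_{\dcat S}(S\otimes A_x,S\otimes B_x)\,;
\]
see \cite[Tags 0A6H and 0A6A]{Stacks}.
\end{enumerate}
Note that $\cd(Z)$ increases with $Z$, and that $\cd(Z)=-1$ only for $Z=\emptyset$. For noetherian $X$ one has $\cd(Z)\leq\dim Z$, by Grothendieck's vanishing theorem.
\end{discussion}

A morphism $s\colon Q\to\OO_X$ of perfect complexes \emph{splits at $x$} if $\HH^0(s)_x$ is surjective. Equivalently, $s_x$ is a split epimorphism. This is an open condition on $x$. We write $s_A\colon Q\otimes A\to A$ for $s\otimes A$.

\begin{lemma}\label{kill}
Let $A$ and $B$ be as in \ref{facts}(3). If $g\colon A\to B$ satisfies $g_x=0$, then $gs_A=0$ for some $s$ that splits at $x$.
\end{lemma}
\begin{proof}
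View $g$ as a morphism $\OO_X\to F=\sHom(A,B)$, and choose an exact triangle $F'\to\OO_X\to F\to\susp F'$. The germ of $g$ in $\HH^0(F)_x$ is zero, so the germ $1$ lifts to $\HH^0(F')_x$. By \ref{facts}(2), there is a morphism $Q\to F'$ with $Q$ perfect, such that the composite $s\colon Q\to\OO_X$ splits at $x$. The composite $Q\to\OO_X\to F$ is zero, and its adjoint is $gs_A$.
\end{proof}

\begin{definition}\label{ample}
A class $\cat P$ of perfect complexes is \emph{ample} if, for every perfect complex $C$ and every $x\in X$, each element of $\HH^0(C)_x$ lies in the image of $\HH^0(p)_x$ for some $p\colon P\to C$ with $P\in\add(\cat P)$.
\end{definition}

The same then holds in every cohomological degree. The class $\Perf(X)$ is ample. So is $\{L^{-i}\mid i\geq0\}$ for an ample line bundle $L$; see \cite[Lemma~2]{Olander}. In particular $\{\OO_X\}$ is ample when $X$ is affine or quasi-affine.

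\subsection*{Localization}
An \emph{$X$-linear} triangulated category $\cat T$ is one with an action of $\Perf(X)$ in the sense of \cite[Section~3]{Stevenson}. That is, there is a functor $\otimes\colon\Perf(X)\times\cat T\to\cat T$ that is exact in each variable, and is associative and unital up to coherent isomorphism. Examples are $\dpc X$, the singularity category of a noetherian scheme $X$, and $\Perf(Y)$ for a scheme $Y$ over $X$.

The morphisms $s_A$ are defined for $A\in\cat T$, and they are natural in $A$. If $s\colon Q\to\OO_X$ and $s'\colon Q'\to\OO_X$ split at $x$, then so does $s''=s\circ s'_Q$, and $s''_A=s_A\circ s'_{Q\otimes A}$.

By a \emph{localization of $\cat T$ at $x$} we mean a functor $\ff$ of one of the following two kinds.
\begin{enumerate}
\item[(A)] The category $\cat T$ is essentially small, and $\ff\colon\cat T\to\cat T/\cat N_x$ is the Verdier quotient. Here $\cat N_x$ is the thick subcategory generated by the objects $K\otimes A$ with $A\in\cat T$ and $K$ a perfect complex with $K_x=0$.
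\item[(B)] The category $\cat T$ is $\dpc X$, and $\ff\colon\cat T\to\dcat S$ sends $A$ to $S\otimes A_x$, for a flat local homomorphism $\OO_x\to S$. The main case is $S=\OO_x$.
\end{enumerate}

\begin{lemma}\label{fractions}
Let $\ff$ be a localization of $\cat T$ at $x$, let $\cat P$ be an ample class, and let $A,B\in\cat T$.
\begin{enumerate}
\item If $s$ splits at $x$, then $\ff(s_A)$ is a split epimorphism.
\item If $g\colon A\to B$ satisfies $\ff(g)=0$, then $gs_A=0$ for some $s$ that splits at $x$.
\item Every morphism $\phi\colon\ff A\to\ff B$ factors through $\ff(g)$ for some $g\colon P\otimes A\to B$ with $P\in\add(\cat P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Case} (B). Part (1) is clear. Since $S$ is faithfully flat over $\OO_x$, part (2) follows from \ref{facts}(3) and Lemma~\ref{kill}.

For (3), set $F=\sHom(A,B)$. Write $\phi=\sum_ja_j\otimes\xi_j$ with $a_j\in S$ and $\xi_j\in\HH^0(F)_x$. By \ref{facts}(2) and ampleness, there is a morphism $P\to F$ with $P\in\add(\cat P)$ whose image on $\HH^0(-)_x$ contains all the $\xi_j$. So $\phi$ is the image of an element $\sigma$ of $S\otimes\HH^0(P)_x=\Hom(S,\ff P)$. The adjoint morphism $g\colon P\otimes A\to B$ satisfies $\phi=\ff(g)\circ(\sigma\otimes\ff A)$.

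\emph{Case} (A). For (1), let $s\colon Q\to\OO_X$ split at $x$. By \ref{facts}(2), there is a morphism $q\colon Q'\to Q$ of perfect complexes with $(sq)_x$ invertible. The cone of $(sq)_A$ lies in $\cat N_x$. So $\ff((sq)_A)$ is invertible, and $\ff(s_A)$ is a split epimorphism.

For (2), consider the class of objects $N$ such that $s_N=0$ for some $s$ that splits at $x$. It is closed under summands and suspensions. It contains $K\otimes A$ when $K_x=0$, by Lemma~\ref{kill} applied to $\id_K$. It is also closed under extensions. Indeed, let $N'\xrightarrow{i}N\to N''\to\susp N'$ be exact, with $s_{N''}=0$ and $s'_{N'}=0$. Then $s_N=ia$ for some $a\colon Q\otimes N\to N'$, and so
\[
s_N\circ s'_{Q\otimes N}=i\circ s'_{N'}\circ(Q'\otimes a)=0\,.
\]
Hence the class contains $\cat N_x$. Now if $\ff(g)=0$, then $g$ factors through an object $N$ of $\cat N_x$. Choose $s$ with $s_N=0$. By naturality, $gs_A=0$.

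For (3), write $\phi=\ff(h)\ff(r)^{-1}$, where $r\colon A'\to A$ has its cone in $\cat N_x$. Apply (2) to the morphism $A\to\cone(r)$. This gives $s\colon P\to\OO_X$, split at $x$, with $s_A=ra$ for some $a$. By ampleness we may precompose $s$ with a further morphism, and so assume $P\in\add(\cat P)$. Then $g=ha$ satisfies $\ff(g)=\phi\,\ff(s_A)$. By (1), $\phi$ factors through $\ff(g)$.
\end{proof}

\section{A local to global principle}\label{sec:main}

In this section $\cat T$ is an $X$-linear triangulated category, with a localization $\ff_x$ at each point $x$. We fix an ample class $\cat P$, and a class $\cat C$ of objects of $\cat T$ with $\cat P\otimes\cat C\subseteq\add(\cat C)$. Then
\begin{equation}\label{stable}
P\otimes\thick^w(\cat C)\subseteq\thick^w(\cat C)\quad\text{for all }P\in\add(\cat P)\text{ and }w\geq0\,.
\end{equation}
We also fix an object $E$ of $\cat T$, and set
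\[
\ell(x)=\level^{\ff_x\cat C}(\ff_xE)\,.
\]

\subsection*{Local level}
The first step is to describe $\ell(x)$ inside $\cat T$. The induction below is modelled on that of \cite[Proposition~2.2.4]{BvdB}.

\begin{proposition}\label{local}
One has $\ell(x)\leq w$ if and only if there is a morphism $s$ that splits at $x$, such that $s_E$ factors through an object of $\thick^w(\cat C)$.
\end{proposition}
\begin{proof}
Write $\ff=\ff_x$. If $s_E$ factors through $Y\in\thick^w(\cat C)$, then $\ff E$ is a summand of $\ff Y$ by Lemma~\ref{fractions}(1). So $\ell(x)\leq w$.

For the converse, we prove the following by induction on $w$. \emph{Let $A\in\cat T$, and let $\phi\colon Y\to\ff A$ be a morphism with $Y\in\thick^w(\ff\cat C)$. Then there is a morphism $e\colon A\to A'$ with $\cone(e)\in\thick^w(\cat C)$ and $\ff(e)\phi=0$.}

For $w=0$ take $e=\id_A$. Let $w\geq1$. The assertion passes from $Y$ to its summands. So we may assume there is an exact triangle $Y'\to Y\to\ff B\to\susp Y'$ with $Y'\in\thick^{w-1}(\ff\cat C)$ and $B\in\add(\cat C)$. By induction, there is $e'\colon A\to A'$ with cone in $\thick^{w-1}(\cat C)$, such that $\ff(e')\phi$ vanishes on $Y'$. So $\ff(e')\phi$ factors through a morphism $\ff B\to\ff A'$. By Lemma~\ref{fractions}(3), the latter factors through $\ff(g)$ for some $g\colon P\otimes B\to A'$ with $P\in\add(\cat P)$. Let $e''\colon A'\to\cone(g)$ be the induced map, and set $e=e''e'$. Then $\ff(e)\phi=0$, and $\cone(e)\in\thick^w(\cat C)$ by \eqref{stable} and \ref{basic}. This completes the induction.

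Now assume $\ell(x)\leq w$, and apply the assertion to the identity of $\ff E$. This gives $e\colon E\to E'$ with $\cone(e)\in\thick^w(\cat C)$ and $\ff(e)=0$. By Lemma~\ref{fractions}(2), we have $es_E=0$ for some $s$ that splits at $x$. So $s_E$ factors through $\susp^{-1}\cone(e)$.
\end{proof}

In particular, $\ell(x)$ does not depend on the choice of the localization at $x$.

\subsection*{The global bound}
We now assemble the local factorizations, one cohomological degree at a time.

\begin{theorem}\label{general}
The sets $Z_k=\{x\in X\mid\ell(x)\geq k\}$ are closed, and
\[
\sup_{x\in X}\ell(x)\leq\level_{\cat T}^{\cat C}(E)\leq\sum_{k\geq1}\bigl(\cd(Z_k)+1\bigr)\,.
\]
The sum is finite if and only if $\ell(x)<\infty$ for all $x$.
\end{theorem}
\begin{proof}
Splitting at $x$ is an open condition, so the $Z_k$ are closed by Proposition~\ref{local}. The first inequality holds since each $\ff_x$ is exact. If $\ell(x)=\infty$ for some $x$, then every term of the sum is positive. Otherwise the $Z_k$ form a descending chain with empty intersection. Then $Z_k=\emptyset$ for $k\gg0$ by quasi-compactness, and the sum is finite. We assume this from now on.

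Set $c=\cd(X)$. For $0\leq i\leq c$, let $w_i$ be the number of $k\geq1$ with $\cd(Z_k)\geq i$. Since the $Z_k$ decrease,
\begin{equation}\label{weights}
\cd(Z_{w_i+1})<i\qquad\text{and}\qquad\sum_{i=0}^cw_i=\sum_{k\geq1}\bigl(\cd(Z_k)+1\bigr)\,.
\end{equation}
For $0\leq i\leq c+1$ we construct a perfect complex $C_i$ and a morphism $u_i\colon\OO_X\to C_i$, such that
\begin{enumerate}
\item[(a)] $u_i\otimes E$ costs at most $w_0+\dots+w_{i-1}$, and
\item[(b)] $u_i$ factors through the truncation $\tau^{\leq-i}C_i\to C_i$.
\end{enumerate}
Let $u_0$ be the identity of $C_0=\OO_X$. Suppose $u_i$ has been constructed, with $i\leq c$. Set $F=\HH^{-i}(C_i)$, and choose a lift $\tilde u\colon\OO_X\to\tau^{\leq-i}C_i$ of $u_i$. Composing $\tilde u$ with $\tau^{\leq-i}C_i\to\susp^iF$ gives a class $\theta\in\coh^i(X,F)$.

Call a morphism $t\colon D\to C_i$ of perfect complexes \emph{admissible} if $t\otimes E$ factors through an object of $\thick^{w_i}(\cat C)$. Let $F_t\subseteq F$ be the image of $\HH^{-i}(t)$. If $t$ and $t'$ are admissible, then so is $(t,t')\colon D\oplus D'\to C_i$. Hence the $F_t$ form a directed family of quasi-coherent subsheaves of $F$. Let $F'$ be their union.

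We claim that $F/F'$ is supported in $Z_{w_i+1}$. Take $x\notin Z_{w_i+1}$ and $\xi\in F_x$. By Proposition~\ref{local}, there is $s\colon Q\to\OO_X$, split at $x$, such that $s_E$ factors through some $Y\in\thick^{w_i}(\cat C)$. By ampleness, $\xi$ lies in the image of $\HH^{-i}(p)_x$ for some $p\colon P\to C_i$ with $P\in\add(\cat P)$. Set
\[
t=p\circ(P\otimes s)\colon P\otimes Q\to C_i\,.
\]
Then $t\otimes E$ factors through $P\otimes Y$, so $t$ is admissible by \eqref{stable}. Since $(P\otimes s)_x$ is a split epimorphism, $\xi$ lies in $(F_t)_x$. This proves the claim.

By the claim, \eqref{weights} and \ref{facts}(1), we have
\[
\varinjlim_t\coh^i(X,F/F_t)=\coh^i(X,F/F')=0\,.
\]
So there is an admissible $t$ such that $\theta$ maps to zero in $\coh^i(X,F/F_t)$. Let $v\colon C_i\to C_{i+1}=\cone(t)$ be the induced map, and set $u_{i+1}=vu_i$. Condition (a) for $u_{i+1}$ follows from Lemma~\ref{cost}(1) and (2), since $-\otimes E$ is exact. The map $\HH^{-i}(v)$ factors through $F/F_t$, so it kills $\theta$. This says that the composite
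\[
\OO_X\xrightarrow{\ \tilde u\ }\tau^{\leq-i}C_i\xrightarrow{\ \tau^{\leq-i}v\ }\tau^{\leq-i}C_{i+1}\longrightarrow\susp^i\HH^{-i}(C_{i+1})
\]
is zero. Hence the composite of the first two maps lifts to $\tau^{\leq-i-1}C_{i+1}$. This gives (b), and completes the construction.

The complex $\tau^{\leq-c-1}C_{c+1}$ is a finite iterated extension of objects $\susp^jM$, with $M$ a quasi-coherent sheaf and $j>c$. For these, $\Hom(\OO_X,\susp^jM)=\coh^j(X,M)=0$. So $u_{c+1}=0$ by (b). Now (a) and Lemma~\ref{cost}(3) give $\level^{\cat C}_{\cat T}(E)\leq w_0+\dots+w_c$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a quasi-compact and quasi-separated scheme, and $G,E\in\dpc X$. The sets $Z_k=\{x\in X\mid\level_{\OO_x}^{G_x}(E_x)\geq k\}$ are closed. Let $\cat P$ be $\Perf(X)$, or $\{L^{-i}\mid i\geq0\}$ for an ample line bundle $L$. Then
\[
\level_X^{\cat P\otimes G}(E)\leq\sum_{k\geq1}\bigl(\cd(Z_k)+1\bigr)\leq\bigl(\cd(X)+1\bigr)\cdot\sup_{x\in X}\level_{\OO_x}^{G_x}(E_x)\,.
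\]
The sum is finite if and only if $\level_{\OO_x}^{G_x}(E_x)<\infty$ for all $x$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{general} on each affine open set $U$, with the ample class $\{\OO_U\}$ and $\cat C=\{G|_U\}$. This shows that the $Z_k$ are closed. The last assertion follows from quasi-compactness as before.

Next apply Theorem~\ref{general} on $X$, with $\cat C=\cat P\otimes G$. This is allowed since $\cat P$ is ample and closed under tensor products. As $G\in\cat C$, we have $\ell(x)\leq\level_{\OO_x}^{G_x}(E_x)$. So the first inequality follows from the monotonicity of $\cd$, and so does the second.
\end{proof}

The affine case removes the noetherian hypothesis from \cite[Corollaries~2.16 and~3.4, Theorem~3.6]{Letz} for commutative rings.

\begin{corollary}\label{affine}
Let $R\to S$ be a faithfully flat map of commutative rings, and let $G$ and $E$ be bounded pseudo-coherent complexes over $R$. Then
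\[
\level_R^G(E)=\sup_{\fp\in\Spec R}\level_{R_\fp}^{G_\fp}(E_\fp)=\level_S^{S\otimes G}(S\otimes E)\,.
\]
This number is finite if the level at each prime is finite.
\end{corollary}
\begin{proof}
Nonempty closed subsets of $\Spec R$ have cohomological dimension zero. So the first equality and the last assertion are Theorem~\ref{general} with $\cat P=\{R\}$ and $\cat C=\{G\}$. Given $\fp$, choose a prime $\fq$ of $S$ over it. By Proposition~\ref{local}, the level over $R_\fp$ equals the level over $S_\fq$. This is at most the level over $S$, which is at most the level over $R$.
\end{proof}

\begin{discussion}
Boundedness cannot be omitted. Over $\mathbb Z$, the complex $\bigoplus_p\susp^p\mathbb Z/p$, with $p$ running over the primes, is pseudo-coherent. Its level with respect to $\mathbb Z$ is at most two at every prime, but it is not perfect.
\end{discussion}

\section{Sharpness of the bound}\label{sec:sharp}

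In both examples below, a function $\epsilon$ acts as zero on $G$, and hence on every object of $\Perf(X)\otimes G$. The lower bound on level then comes from \ref{lower}.

\subsection*{Prescribed cohomological dimensions}
No smaller function of the numbers $\cd(Z_k)$ can serve in Theorem~\ref{main}, even for perfect complexes on smooth varieties.

\begin{theorem}\label{sharpFlag}
Let $\Bbbk$ be a field, and let $c_1\geq\dots\geq c_n\geq0$ be integers. There are perfect complexes $G$ and $E$ on $X=\mathbb P^{c_1}_\Bbbk\times\mathbb A^1_\Bbbk$, such that $Z_k\cong\mathbb P^{c_k}_\Bbbk$ and $\cd(Z_k)=c_k$ for $k\leq n$, the set $Z_{n+1}$ is empty, and
\[
\level_X^{\Perf(X)\otimes G}(E)=\sum_{k=1}^n(c_k+1)\,.
\]
\end{theorem}
\begin{proof}
Set $d=c_1$. Let $t_0,\dots,t_d$ be the coordinates on $\mathbb P^d$, and $\epsilon$ the coordinate on $\mathbb A^1$. For $0\leq j\leq d$, let $w_j\geq1$ be the number of $k$ with $c_k\geq j$. Set $W=\sum_jw_j=\sum_k(c_k+1)$. Take $G=\OO_X/(\epsilon)$, and let $E$ be the Koszul complex of
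\[
(\epsilon^{w_0}t_0,\dots,\epsilon^{w_d}t_d)\colon\OO_X(-1)^{d+1}\to\OO_X\,.
\]

We first estimate the local levels. If $\epsilon(x)\neq0$, then $E_x\simeq0$. Suppose $\epsilon(x)=0$ and $t_j(x)\neq0$. Then $E_x\simeq\OO_x/(\epsilon^{w_j})\otimes K'$, where $K'$ is a Koszul complex on multiples of $\epsilon$. The module $\OO_x/(\epsilon^{w_j})$ has a filtration with $w_j$ quotients, all isomorphic to $G_x$. The complex $G_x\otimes K'$ has zero differential, so it lies in $\add(G_x)$. Thus $\level^{G_x}(E_x)\leq w_j$.

We have $w_j\leq n$ for all $j$, so $Z_{n+1}=\emptyset$. For $k\leq n$ we have $w_j<k$ exactly when $j>c_k$. So $Z_k$ is contained in
\[
L_k=\{\epsilon=0\text{ and }t_j=0\text{ for all }j>c_k\}\cong\mathbb P^{c_k}\,.
\]

Next we compute $\coh^0(X,E)$. The terms of $E$ are sums of copies of $\OO_X(-i)$ for $0\leq i\leq d+1$, and $\OO_X(-i)$ has no cohomology for $1\leq i\leq d$. So the hypercohomology spectral sequence has just one possibly nonzero differential,
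\[
\delta_E\colon\coh^d(X,\OO_X(-d-1))\to\coh^0(X,\OO_X)=\Bbbk[\epsilon]\,,
\]
and its cokernel is $\coh^0(X,E)$. The same applies to the Koszul complex $K$ of $(t_0,\dots,t_d)$. As $K$ is acyclic, $\delta_K$ is bijective. The exterior powers of the diagonal matrix with entries $\epsilon^{w_0},\dots,\epsilon^{w_d}$ form a chain map $E\to K$. It is the identity on $\OO_X$, and multiplication by $\epsilon^W$ on $\OO_X(-d-1)$. Hence $\delta_E=\epsilon^W\delta_K$, and $\coh^0(X,E)\cong\Bbbk[\epsilon]/(\epsilon^W)$.

Now \ref{lower} with $A=\OO_X$, together with Theorem~\ref{main}, gives
\[
W\leq\level_X^{\Perf(X)\otimes G}(E)\leq\sum_{k=1}^n\bigl(\cd(Z_k)+1\bigr)\leq\sum_{k=1}^n(\dim Z_k+1)\leq W\,,
\]
where $\dim\emptyset=-1$. So equality holds throughout, and $\cd(Z_k)=\dim Z_k=c_k$. Since $L_k$ is irreducible, $Z_k=L_k$.
\end{proof}

\subsection*{Prescribed base}
The factor $\cd(X)+1$ is not special to projective space.

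\begin{theorem}\label{sharpBase}
Let $X$ be a nonempty quasi-compact scheme with affine diagonal, and let $n\geq1$. There are perfect complexes $G$ and $E$ on $Y=\mathbb A^1_X$ with
\[
\sup_{y\in Y}\level_{\OO_y}^{G_y}(E_y)=n\qquad\text{and}\qquad\level_Y^{\Perf(Y)\otimes G}(E)=n\bigl(\cd(X)+1\bigr)\,.
\]
\end{theorem}
\begin{proof}
Set $c=\cd(X)$. We first find a perfect complex $M$ on $X$ and an endomorphism $\nu$ of $M$, such that $\nu_x=0$ for all $x$ and $\nu^c\neq0$.

Let $j\colon U\to X$ be the disjoint union of the members of a finite affine open cover. This is an affine morphism. For a quasi-coherent sheaf $F$, the sequence
\[
0\to F\to j_*j^*F\to F'\to0
\]
splits over each member of the cover, and $j_*j^*F$ has no higher cohomology. So the morphism $F'\to\susp F$ has zero stalks, and the induced map $\coh^{i-1}(X,F')\to\coh^i(X,F)$ is surjective for $i\geq1$. Start with a nonzero class in some $\coh^c(X,F)$, and apply this $c$ times. The result is a nonzero composite
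\[
\OO_X\to N_0\to N_1\to\dots\to N_c\,,
\]
in which each $N_i$ is a suspension of a quasi-coherent sheaf, and each $N_{i-1}\to N_i$ has zero stalks.

Set $M_0=\OO_X$, with its map to $N_0$. Suppose we have a morphism $M_{i-1}\to N_{i-1}$ with $M_{i-1}$ perfect. The composite $g\colon M_{i-1}\to N_i$ has zero stalks. Apply Lemma~\ref{kill} at each point, and add up finitely many of the resulting morphisms. This gives a morphism $s$ that splits at every point, with $gs_{M_{i-1}}=0$. Let $\nu_i\colon M_{i-1}\to M_i=\cone(s_{M_{i-1}})$ be the induced map. Then $M_i$ is perfect, $\nu_i$ has zero stalks, and $g$ factors through $\nu_i$. This gives the next morphism $M_i\to N_i$. By construction $\nu_c\cdots\nu_1\neq0$. So we may take $M=\bigoplus_{i=0}^cM_i$, and $\nu$ with components $\nu_i$.

Let $\pi\colon Y\to X$ be the projection, and $\epsilon$ the coordinate on $\mathbb A^1$. Set
\[
G=\pi^*M\otimes\OO_Y/(\epsilon)\qquad\text{and}\qquad E=\cone(\epsilon^n-\pi^*\nu\colon\pi^*M\to\pi^*M)\,.
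\]
The stalks of $\pi^*\nu$ vanish, so $E_y\cong(\pi^*M)_y\otimes\OO_y/(\epsilon^n)$. This lies in $\thick^n(G_y)$.

For each $i$ one has $\Hom(\pi^*M,\susp^i\pi^*M)=\Hom(M,\susp^iM)[\epsilon]$. The monic polynomial $\epsilon^n-\nu$ acts injectively on this group. So, with $\Lambda=\Hom(M,M)$,
\[
\Hom(\pi^*M,E)\cong\Lambda[\epsilon]/(\epsilon^n-\nu)\Lambda[\epsilon]=\Lambda\oplus\Lambda\epsilon\oplus\dots\oplus\Lambda\epsilon^{n-1}\,.
\]
Here the class of $\epsilon^{nc+n-1}$ is $\nu^c\epsilon^{n-1}$, which is nonzero. By \ref{lower}, the global level is at least $n(c+1)$. Since $\pi$ is affine, $\cd(Y)\leq c$. So Theorem~\ref{main} forces both equalities.
\end{proof}

Thus, by Serre's criterion, the local levels bound the global one for all perfect complexes on $\mathbb A^1_X$ only when $X$ is affine. We do not claim that the bound of Theorem~\ref{main} is attained for each individual chain of closed sets $Z_k$. On a disconnected scheme, for instance, one may apply the theorem to each component separately.

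\section{Strong generators and ghosts}\label{sec:rings}

In this section rings are commutative and noetherian. We write $\dfbcat R$ for the derived category of complexes with finitely generated total homology.

\subsection*{Strong generators}
An object $G$ is a \emph{generator} of $\dfbcat R$ if every object has finite level with respect to $G$. It is a \emph{strong} generator if these levels are bounded. If a strong generator exists, then every generator is strong. We use two known results.
\begin{enumerate}
\item[(i)] If the residue field of $R_\fq$ has finite level with respect to $G_\fq$ for every prime $\fq$, then $G$ is a generator \cite[Corollary~1.10]{BILMP}.
\item[(ii)] If $R$ is quasi-excellent of finite Krull dimension, then $\dfbcat R$ has a strong generator \cite{Aoki}.
\end{enumerate}

Letz \cite[Theorem~3.10]{Letz} showed that strong generation can be checked locally when the local bounds are uniform. Her example showing that uniformity is needed has infinite Krull dimension. By (i) and (ii), uniformity is automatic for quasi-excellent rings of finite dimension. The next result shows that finite dimension is not enough, even when all local rings are excellent. The construction is a relative version of Hochster's \cite{Hochster}.

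\begin{theorem}\label{strong}
There are a noetherian ring $R$ of Krull dimension three and a finitely generated $R$-module $G$ with the following properties.
\begin{enumerate}
\item Each local ring $R_\fq$ is essentially of finite type over a field, and $G_\fq$ is a strong generator of $\dfbcat{R_\fq}$.
\item The module $G$ is a generator of $\dfbcat R$, but $\dfbcat R$ has no strong generator.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Bbbk$ be any field, and set
\[
A=\Bbbk[y,h,u_i,v_i,z_i\mid i\geq1]\big/(h-u_iv_i-z_i^2-y^{2i+1}\mid i\geq1)\,.
\]
Let $A_n$ be the subalgebra generated by $y$, $h$ and the variables of index at most $n$. The relations are monic in the $z_i$, so $A$ is free over $A_n$. Set $\fp=(y,h)$ and $\fp_i=(y,u_i,v_i,z_i)$, so that $\fp\subseteq\fp_i$. The rings $A/\fp$ and $A/\fp_i$ are tensor products of copies of the geometrically integral algebra $\Bbbk[u,v,z]/(uv+z^2)$. Hence $\fp$ and $\fp_i$ are prime, and
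\[
\fp_i\cap A_n=\fp\cap A_n=(y,h)A_n\quad\text{for }i>n\,.
\]
Inverting $v_j$ eliminates $u_j$. So, with $K_i=\Bbbk(v_j,z_j\mid j\neq i)$,
\begin{equation}\label{localring}
A_{\fp_i}=K_i[y,u_i,v_i,z_i]_{(y,u_i,v_i,z_i)}\,.
\end{equation}
Let $B$ be the localization of $A$ at the complement of $\bigcup_i\fp_i$.

\emph{The maximal ideals of $B$ are the ideals $\fp_iB$.} Since the $\fp_i$ are incomparable, it suffices to show that an ideal $I\subseteq\bigcup_i\fp_i$ lies in some $\fp_i$. This is clear if $I\subseteq\fp$. Otherwise choose $a\in I\cap A_m$ outside $\fp$. Then $a\notin\fp_i$ for $i>m$. For each $n\geq m$ there are only finitely many ideals $\fp_i\cap A_n$. By prime avoidance, $I\cap A_n\subseteq\fp_i$ for some $i$, and necessarily $i\leq m$. One such $i$ occurs for infinitely many $n$, and then $I\subseteq\fp_i$.

\emph{The ring $B$ is noetherian.} Let $I$ be an ideal of $A$. The ring $A_\fp$ is noetherian by \eqref{localring}. So there is an ideal $J\subseteq I$, generated by finitely many elements of some $A_n$, with $JA_\fp=IA_\fp$. For $i>n$, the map $(A_n)_{\fp\cap A_n}\to A_{\fp_i}$ is a flat local map of noetherian rings. Its closed fibre is the domain $A_{\fp_i}/\fp A_{\fp_i}$. By \cite[Theorem~22.5]{Matsumura}, every element of $A\setminus\fp$ is therefore a nonzerodivisor on $A_{\fp_i}/JA_{\fp_i}$. Hence $JA_{\fp_i}=IA_{\fp_i}$ for all $i>n$. After adding finitely many elements of $I$ to $J$, this holds for $i\leq n$ as well. Then $JB=IB$.

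Now set
\[
R=B/(yh)\qquad\text{and}\qquad G=R\oplus R/(y)\,.
\]
By \eqref{localring}, the ring $R$ has dimension three, its local rings are essentially of finite type over fields, and $R/(y)$ is regular. Away from $y=0$, the ring $R$ is locally given by the hypersurface $uv+z^2+y^{2i+1}=0$. This is smooth where $y\neq0$, in every characteristic, by the Jacobian criterion. So for each prime $\fq$, the residue field is built from $R_\fq/(y)$ if $y\in\fq$, and from $R_\fq$ if $y\notin\fq$. By (i), the module $G$ and all its localizations are generators. By (ii), the localizations are strong generators.

Suppose that $\dfbcat R$ has a strong generator. Then $\dfbcat R=\thick^N(G)$ for some $N$. Fix $i>N$, and set $\fa=(y^i,u_i,v_i,z_i)B$ and $M=B/\fa$. Note that $h\in\fa^2$, so $M$ is an $R$-module. It is supported only at $\fp_i$. Since $y\Tor^R_j(G,M)=0$ for $j>0$, induction on level shows that
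\[
y^N\Tor^R_j(Y,M)=0\quad\text{for }Y\in\thick^N(G)\text{ and }j\gg0\,.
\]
On the other hand, $\fa$ is generated by a regular sequence in $A_{\fp_i}$, and $yh\in\fa^2$. So Tate's free resolution of $M$ over $A_{\fp_i}/(yh)$ has all its matrix entries in $\fa$, and it is nonzero in each degree $j\geq0$; see \cite[Theorem~4]{Tate}. Thus $\Tor^R_j(M,M)$ is a nonzero free $B/\fa$-module for all $j\geq0$. Taking $Y=M$ gives $y^N\in\fa$. This is false, since $N<i$.
\end{proof}

\subsection*{Converse ghost lemma}
A morphism $f$ in $\dfbcat R$ is \emph{$G$-ghost} if $\Hom(\susp^jG,f)=0$ for all $j$, and \emph{$G$-coghost} if $\Hom(f,\susp^jG)=0$ for all $j$. The \emph{ghost index} $\gin^G_{\dfbcat R}(E)$ is the least $n$ such that every composite of $n$ $G$-ghost maps in $\dfbcat R$ with source $E$ is zero. It is at most $\level_R^G(E)$, by the ghost lemma \cite{Kelly}.

\begin{discussion}\label{OS}
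We use the converse coghost lemma of Oppermann and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Theorem~24]{OS}, in the form recorded in \cite[2.8 and 2.11]{Letz}. Let $G,E\in\dfbcat R$ with $\level^G_R(E)>n\geq1$. Then there is a nonzero composite $Y^n\to\dots\to Y^1\to E$ of $G$-coghost maps in which all the $Y^i$ are perfect.
\end{discussion}

Liu and Pollitz \cite{LiuPollitz} used a Koszul complex to show that level is finite when the ghost index is finite at every prime. To obtain an equality, we use Koszul complexes on high powers, and let the exponent drop along the chain of ghosts.

\begin{theorem}\label{ghost}
Let $R$ be a commutative noetherian ring, and $G,E\in\dfbcat R$. If $\level_R^G(E)>n\geq1$, then there is a nonzero composite $E\to Y_1\to\dots\to Y_n$ of $G$-ghost maps in which each $Y_i$ has homology of finite length. In particular,
\[
\gin^G_{\dfbcat R}(E)=\level_R^G(E)\,.
\]
\end{theorem}
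\begin{proof}
By \cite[Corollary~4.1]{Letz}, there is a maximal ideal $\fm$ such that the level is still greater than $n$ over the completion $S$ of $R_\fm$. Write $G_S=S\otimes G$ and $E_S=S\otimes E$. The ring $S$ has a dualizing complex $\omega$. Apply \ref{OS} to the images of $G_S$ and $E_S$ under the duality $\RHom_S(-,\omega)$, and dualize back. This gives a nonzero composite of $G_S$-ghost maps
\begin{equation}\label{chain}
E_S\xrightarrow{f_1}Y_1\xrightarrow{f_2}\cdots\xrightarrow{f_n}Y_n\,,
\end{equation}
where the $Y_i\in\dfbcat S$ have finite injective dimension. Hence the $S$-modules $H_i=\bigoplus_j\Hom(\susp^jG_S,Y_i)$ are finitely generated.

Fix $a\in\fm$. Choose $b$ such that $a^b$ kills the $a$-power torsion of every $H_i$. Let $K_N$ be the Koszul complex over $S$ on $a^N$, and $\iota\colon S\to K_N$ the inclusion. Let $\rho\colon K_{N+b}\to K_N$ be the identity in degree zero and multiplication by $a^b$ in homological degree one. Then $\rho\iota=\iota$.

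We claim that for $1\leq i<n$ and $N\geq1$ the composite
\begin{equation}\label{newghost}
K_{N+b}\otimes Y_i\xrightarrow{\rho\otimes Y_i}K_N\otimes Y_i\xrightarrow{K_N\otimes f_{i+1}}K_N\otimes Y_{i+1}
\end{equation}
is $G_S$-ghost. Let $\phi\colon\susp^jG_S\to K_{N+b}\otimes Y_i$ be a morphism. Its composite with the connecting map to $\susp Y_i$ is an element of $H_i$ that is killed by $a^{N+b}$, and hence by $a^b$. So $(\rho\otimes Y_i)\phi$ vanishes under the connecting map $K_N\otimes Y_i\to\susp Y_i$. It therefore equals $(\iota\otimes Y_i)\psi$ for some $\psi\colon\susp^jG_S\to Y_i$. Thus the composite of $\phi$ with \eqref{newghost} is $(\iota\otimes Y_{i+1})f_{i+1}\psi$, which is zero. This proves the claim.

Set $Y_i'=K_{N+(n-i)b}\otimes Y_i$. The map $(\iota\otimes Y_1)f_1$, followed by the maps \eqref{newghost}, gives a chain of $G_S$-ghost maps $E_S\to Y_1'\to\dots\to Y_n'$. Its composite is $(\iota\otimes Y_n)f_n\cdots f_1$. This vanishes only if $f_n\cdots f_1$ lies in $a^N\Hom(E_S,Y_n)$. By Krull's intersection theorem, that fails for large $N$. So we have a new chain as in \eqref{chain}, in which the homology of each $Y_i'$ is killed by a power of $a$.

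Repeat this for each element of a finite generating set of $\fm$. We obtain a chain \eqref{chain} in which each $Y_i$ has homology of finite length over $S$, and hence over $R$. Restrict scalars to $R$, and precompose with $E\to E_S$. By adjunction, the resulting maps are $G$-ghost and their composite is nonzero.

Finally, $\level_R^G(E)>0$ means that $\id_E\neq0$. So for every $n\geq0$, the inequality $\level_R^G(E)>n$ implies $\gin^G_{\dfbcat R}(E)>n$. The ghost lemma gives the converse.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aoki} K.~Aoki, \emph{Quasiexcellence implies strong generation}, J. Reine Angew. Math. \textbf{780} (2021), 133--138.

\bibitem{ABIM} L.~L. Avramov, R.-O. Buchweitz, S.~B. Iyengar and C.~Miller, \emph{Homology of perfect complexes}, Adv. Math. \textbf{223} (2010), 1731--1781.

\bibitem{AwadallaMarley} L.~Awadalla and T.~Marley, \emph{Level and Gorenstein projective dimension}, arXiv:2109.05548.

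\bibitem{BILMP} M.~R. Ballard, S.~B. Iyengar, P.~Lank, A.~Mukhopadhyay and J.~Pollitz, \emph{High Frobenius pushforwards generate the bounded derived category}, arXiv:2303.18085. Numbering as in the arXiv version.

\bibitem{BIK} D.~Benson, S.~B. Iyengar and H.~Krause, \emph{A local-global principle for small triangulated categories}, Math. Proc. Cambridge Philos. Soc. \textbf{158} (2015), 451--476.

\bibitem{BvdB} A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem{Christensen} J.~D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem{DLM} T.~De Deyn, P.~Lank and K.~Manali Rahul, \emph{Descent and generation for noncommutative coherent algebras over schemes}, arXiv:2410.01785.

\bibitem{DLS} S.~Dey, J.~Liu and L.~Shaul, \emph{Openness with respect to levels in triangulated categories}, arXiv:2505.14353.

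\bibitem{Hochster} M.~Hochster, \emph{Non-openness of loci in Noetherian rings}, Duke Math. J. \textbf{40} (1973), 215--219.

\bibitem{Kelly} G.~M. Kelly, \emph{Chain maps inducing zero homology maps}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 847--854.

\bibitem{Letz} J.~C. Letz, \emph{Local to global principles for generation time over commutative noetherian rings}, Homology Homotopy Appl. \textbf{23} (2021), 165--182; arXiv:1906.06104.

\bibitem{LiuPollitz} J.~Liu and J.~Pollitz, \emph{A partial converse ghost lemma for the derived category of a commutative noetherian ring}, arXiv:2101.02829.

\bibitem{Mathew} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291} (2016), 403--541.

\bibitem{Matsumura} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Neeman} A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

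\bibitem{Olander} N.~Olander, \emph{The Rouquier dimension of quasi-affine schemes}, arXiv:2108.12005.

\bibitem{OS} S.~Oppermann and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Generating the bounded derived category and perfect ghosts}, Bull. Lond. Math. Soc. \textbf{44} (2012), 285--298.

\bibitem{Rouquier} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008), 193--256.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Stevenson} G.~Stevenson, \emph{Support theory via actions of tensor triangulated categories}, J. Reine Angew. Math. \textbf{681} (2013), 219--254.

\bibitem{Tate} J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

\end{thebibliography}

\end{document}
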